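\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[centering,margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\A{\mathcal A}
\def\al{\alpha}
\def\C{\mathbb C}
\def\conv{\operatorname{conv}}
\def\de{\delta}
\def\End{\operatorname{End}}
\def\eps{\varepsilon}
\def\G{\mathcal G}
\def\g{\mathfrak g}
\def\Gr{\mathrm{Gr}}
\def\h{\mathfrak h}
\def\I{\mathbf i}
\def\la{\lambda}
\def\La{\Lambda}
\def\Lc{\mathcal L}
\def\Oc{\mathcal O}
\def\om{\omega}
\def\ov{\overline}
\def\R{\mathbb R}
\def\Rc{\mathcal R}
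\def\res{\operatorname{res}}
\def\Sc{\mathcal S}
\def\tr{\operatorname{tr}}
\def\vol{\operatorname{vol}}
\def\Wc{\mathcal W}
\def\wt{\widetilde}
\def\Y{\mathrm Y}
\def\Z{\mathbb Z}

\begin{document}

\title[Compact Leaves and the Orbit Method for Yangians]{Compact Symplectic Leaves and the Orbit Method for Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We relate finite-dimensional representations of the Yangian of an arbitrary simple Lie algebra to compact symplectic leaves of the group $G_1[[z^{-1}]]$ with the rational $r$-matrix Poisson structure. The leaves consist of unitary rational loops with a prescribed Smith normal form, and their closures are products of affine Schubert varieties. Each integral leaf gives an irreducible unitary module, a tensor product of Kirillov--Reshetikhin modules. We prove that the operator norm and the normalized trace of any element of the Yangian in this module are asymptotically the maximum modulus and the Liouville average of its symbol on the leaf. The result is uniform over the leaves, so it covers both large spins and long chains. It follows that, in every Lie type, $R$-matrices quantize the refactorization of loops and the spectra of transfer matrices obey a Weyl law.
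\end{abstract}

\maketitle

\section*{Introduction}

The orbit method matches irreducible representations of a compact Lie group with its integral coadjoint orbits. When the orbit is large, the representation looks like the orbit: norms of operators approach maxima of functions, and traces approach Liouville integrals~\cite{Lie73, Sim80, BMS94}. This is what identifies the classical Heisenberg magnet as a limit of the quantum one.

The symmetry algebra of rational spin chains is the Yangian $\Y=\Y(\g)$, which quantizes the Poisson group $G_1[[z^{-1}]]$. For $G=GL_m$, Shapiro~\cite{Sha16} classified the symplectic leaves of monic matrix polynomials by Smith normal forms, and described the Poisson maps given by refactorization. One of his motivations was the expectation that leaves correspond to irreducible representations of $\Y$. He also asked about other Lie types and about intertwiners quantizing refactorization. The classification was extended to all $G$ in~\cite{EP19}, and the complex leaves are quantized algebraically by the difference operators of~\cite{GKLO05, KWWY14}. Those results concern associated graded algebras and infinite-dimensional modules. They do not tell how the Yangian acts in the large finite-dimensional modules on which spin chains are built.

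In type $A$ a single site of a chain is an evaluation module, and its classical limit is a coadjoint orbit. In other types there is no evaluation homomorphism. For example, the simplest Kirillov--Reshetikhin modules of $\Y(E_8)$ restrict to $\g$ as $V(0)\oplus V(\theta)\oplus\dots\oplus V(m\theta)$, where $\theta$ is the highest root. Their classical limit cannot be a homogeneous space. It is known that the characters of such modules are Demazure characters~\cite{FL07}, but characters only see the subalgebra $\g\subset\Y$.

In this paper we find the classical limit of the whole Yangian action, for every simple $\g$. Rational loops that take the imaginary axis to a compact form of $G$ split into symplectic leaves $\Sc_D$, labelled by coweight-valued divisors $D$ on a half-plane. An integral divisor defines an irreducible unitary module $V_D$. Our main result, Theorem~\ref{th-main}, says that if $y\in\Y$ has degree $n$ and symbol $f$, then
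$$
\|y\|_{V_D}=\max_{\ov\Sc_D}|f|+o(\|D\|^n),
\qquad
\frac{\tr_{V_D}y}{\dim V_D}=\frac1{\vol\Sc_D}\int_{\Sc_D}f\,d\!\vol+o(\|D\|^n)
$$
as the size $\|D\|$ of the divisor tends to infinity. Neither the number of points of $D$ nor the dimension of the leaf needs to stay bounded. In the $E_8$ example the phase space is a singular Schubert variety of real dimension $116$. From the main theorem we deduce that $R$-matrices quantize refactorization (Theorem~\ref{th-R}), and that the joint eigenvalues of transfer matrices are distributed like the classical spectral invariants (Corollary~\ref{cor-Weyl}).

We do not have a realization of $\Y$ by differential or Toeplitz operators on $\ov\Sc_D$, so we recover the leaf from the operators instead. Unitarity forces the poles of an $R$-matrix to stay near the two ends of a Kirillov--Reshetikhin string. This bounds the rescaled generators and shows that their joint spectrum consists of rational loops. A maximum principle then shows that the spectrum is a union of leaves, and a localization formula shows that the singular strata carry no mass.

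Section 1 recalls the Poisson structure, the Yangian and their real forms. Section 2 describes the compact leaves, and section 3 the unitary modules. The main theorem and its consequences are proved in section 4. Section 5 compares them with earlier work and lists open questions.

\section{Poisson-Lie structure and its quantization}

Here we fix conventions and collect the facts about Yangians that we use.

\subsection{Formal loops}

Let $\g$ be a complex simple Lie algebra, $G$ the adjoint group, and $K\subset G$ a maximal compact subgroup. Let $\dagger$ be the antilinear anti-involution of $\g$ and of $G$ for which $K=\{g^\dagger=g^{-1}\}$. Fix a $\dagger$-stable Cartan subalgebra $\h$, and let $\h_\R$ be its $\dagger$-fixed part. We normalize the invariant form by $(\al,\al)=2$ for short roots and use it to identify $\h$ with $\h^*$. Put $d_i=(\al_i,\al_i)/2$ and $r=\max d_i$, so that fundamental weights and coweights are related by $\om_i=d_i\om_i^\vee$. We write $\Omega$ for the Casimir tensor and $\I=\sqrt{-1}$.

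Let $\G=G_1[[z^{-1}]]$. For a finite-dimensional $\g$-module $V$ and $g\in\G$ we have a series $\pi_V(g)\in1+z^{-1}\End(V)[[z^{-1}]]$. The entries of the coefficients of these series generate the ring $\Oc$ of functions on $\G$. The bracket
$$
\{g(u)\overset{\otimes}{,}g(v)\}=\Bigl[g(u)\otimes g(v),\frac{\Omega}{u-v}\Bigr]
$$
makes $\G$ a Poisson group. Up to sign it is the bracket of~\cite{Sha16}. For $f\in\Oc$ and $g\in\G$, define $A,B\in\g[z]$ by requiring that $\res(A,\zeta)$ and $\res(B,\zeta)$ are the derivatives of $f(e^{t\zeta}g)$ and $f(ge^{t\zeta})$ at $t=0$, for all $\zeta\in z^{-1}\g[[z^{-1}]]$. Then
\begin{equation}
\label{dressing}
\{f,g\}=gB-Ag,
\end{equation}
and every $A\in\g[z]$ arises from some $f$. In particular the coefficient $\mu(g)\in\g$ of $z^{-1}$ in $g$ is a moment map for conjugation.

\subsection{The Yangian}

The Yangian $\Y$ is the Hopf algebra of~\cite{Dri85}, generated by $x$ and $J(x)$ for $x\in\g$. The elements $x$ are primitive, and
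$$
\Delta J(x)=J(x)\otimes1+1\otimes J(x)+\tfrac12[x\otimes1,\Omega].
$$
The automorphism $\tau_a$ fixes $\g$ and sends $J(x)$ to $J(x)+ax$. We write $W(a)=\tau_a^*W$. All modules are finite-dimensional. A simple module is determined by its highest weight, that is, by the eigenvalues of the commuting Drinfeld currents $\xi_i(u)=1+\sum_{n\ge0}\xi_{i,n}u^{-n-1}$ on its highest vector. The two sets of generators are related by~\cite{GRW19}
\begin{equation}
\label{J}
J(\al_i)=\xi_{i,1}-\tfrac12\xi_{i,0}^2+v(\al_i),
\qquad
v(h)=\frac14\sum_{\al>0}(\al,h)(x_\al^+x_\al^-+x_\al^-x_\al^+),
\end{equation}
where $x^\pm_\al$ are root vectors with $(x_\al^+,x_\al^-)=1$.

\begin{theorem}[{\cite{Dri85}, see~\cite[Section 1]{GTW21}}]
\label{th-univ}
There is a unique series $\Rc(u)\in1+u^{-1}\Y^{\otimes2}[[u^{-1}]]$ which conjugates $(\tau_u\otimes1)\Delta$ to $(\tau_u\otimes1)\Delta^{\rm op}$ and satisfies
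$$
(\Delta\otimes1)\Rc=\Rc_{13}\Rc_{23},\qquad(1\otimes\Delta)\Rc=\Rc_{13}\Rc_{12}.
$$
It solves the Yang--Baxter equation, and
$$
\Rc(u)=1+\Omega u^{-1}+\dots,\qquad \Rc(u)^{-1}=\Rc_{21}(-u),\qquad(\tau_a\otimes\tau_b)\Rc(u)=\Rc(u+a-b).
$$
On a product of simple modules $V\otimes W$ it equals $\varphi_{V,W}(u)R_{V,W}(u)$, where $\varphi_{V,W}$ is a scalar series and $R_{V,W}$ is a rational function fixing the product of highest vectors.
\end{theorem}

We write $\check R$ for $R$ followed by the flip. Put $T^V(u)=(\pi_V\otimes1)\Rc(u)$, where $\pi_V$ also denotes the action of $\Y$ on $V$. On a product $W\otimes W'$ this matrix acts as $T^V_{W'}(u)T^V_W(u)$.

\begin{theorem}[{\cite{Wen18}, \cite[Section 2]{IR19}}]
\label{th-gr}
Let $V$ run through one fundamental module for each node. The coefficients of the matrices $T^V(u)$ generate $\Y$. Give degree $n$ to the coefficients of $u^{-n}$, and let $F_n\Y$ be the resulting filtration. Then there is a Poisson isomorphism $\operatorname{gr}\Y\simeq\Oc$ sending $T^V$ to $\pi_V(g)$.
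\end{theorem}

The matrix used in~\cite{IR19} is the inverse of ours, which does not affect the filtration. Shifting the modules $V$ affects neither the filtration nor the symbols.

\begin{defn}
An \emph{observable} is a finite sum $y=\sum_nk^{-n}y^{(n)}$ with $y^{(n)}\in F_n\Y$, where $k$ is a large real parameter. Its \emph{symbol} is $\sum_n\operatorname{gr}_ny^{(n)}\in\Oc$.
\end{defn}

Observables form an algebra $\A$, generated by $k^{-1}$ and the coefficients of the $T^V(kz)$. The symbol map identifies $\A/k^{-1}\A$ with $\Oc$. If $y,y'$ have symbols $f,f'$, then $k[y,y']$ is an observable with symbol $\{f,f'\}$. For $x\in\g$ the observable $x/k$ has symbol $(\mu,x)$.

\subsection{Real forms}

We call a loop $g$ \emph{unitary} if $g(-\bar z)^\dagger=g(z)^{-1}$, and a function $f\in\Oc$ \emph{real} if it is real on unitary loops. The bracket $\I\{\,,\,\}$ is real, and for real $f$ we denote the vector field $\I\{f,\cdot\}$ by $\eta_f$.

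On the quantum side, the formulas
$$
x^*=x^\dagger,\qquad J(x)^*=-J(x^\dagger)
$$
respect the defining relations and define an antilinear anti-involution of $\Y$. It commutes with $\Delta$, and $*\circ\tau_a=\tau_{-\bar a}\circ*$. A module is \emph{unitary} if it carries a positive Hermitian form for which $y^*$ is adjoint to $y$. Tensor products and imaginary shifts of unitary modules are unitary.

\begin{lemma}
\label{lem-star}
Let $\Rc^*(u)$ be obtained by applying $*\otimes*$ to the coefficients of $\Rc(u)$. Then $\Rc^*(u)=\Rc(-u)^{-1}$. If $V$ and $W$ are simple and unitary, then $R_{V,W}(u)$ is regular and unitary for $u\in\I\R$.
\end{lemma}

\begin{proof}
The series $\Rc^*(-u)^{-1}$ has the properties that characterize $\Rc(u)$. The product of highest vectors spans a weight space, so $\varphi_{V,W}$, and hence $R_{V,W}$, satisfies the same identity. A rational function that is unitary at its regular points on a line has no poles on that line.
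\end{proof}

\section{Compact symplectic leaves}

In this section we describe the leaves of unitary rational loops and compute their volumes.

\subsection{Classification}

\begin{defn}
A \emph{rational loop} is an element $g\in G(\C(z))$ with $g(\infty)=1$. Its \emph{type} at $a\in\C$ is the dominant coweight $\la$ such that $g\in G[[z-a]]\,(z-a)^\la\,G[[z-a]]$.
\end{defn}

For $G=PGL_m$ the collection of types is the Smith normal form, up to a scalar factor. A unitary rational loop is regular on $\I\R$, and if its type at $a$ is $\la$, then its type at $-\bar a$ is $-w_0\la$. Its types are therefore recorded by a \emph{divisor}
$$
D=\sum_{\Re a<0}\la_a[a],
$$
a finite sum with dominant coweights $\la_a$. Let $\Sc_D\subset\G$ be the set of unitary rational loops with divisor $D$. It contains
$$
g_D=\prod_a\beta_a^{\la_a},\qquad \beta_a(z)=\frac{z-a}{z+\bar a}.
$$
Let $\ov\Sc_D$ be the union of the $\Sc_{D'}$ with $\la'_a\le\la_a$ for all $a$. We write $\Gr^\la$ for the Schubert cells of the affine Grassmannian of $G$.

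\begin{prop}
\label{prop-leaves}
\begin{enumerate}
\item The map $g\mapsto(gG[[z-a]])_a$ is a homeomorphism of $\ov\Sc_D$ onto $X=\prod_a\ov{\Gr}{}^{\la_a}$. It identifies $\Sc_D$ with $\prod_a\Gr^{\la_a}$.
\item $\Sc_D$ is a symplectic leaf: it is connected, and the fields $\eta_f$ are tangent to it and span its tangent spaces.
\item Multiplication $\ov\Sc_D\times\ov\Sc_{D'}\to\ov\Sc_{D+D'}$ is onto. It maps an open subset of full measure in $\Sc_D\times\Sc_{D'}$ symplectomorphically onto $\Sc_{D+D'}$. If $D$ and $D'$ have disjoint supports, it is a homeomorphism.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\ov\Wc$ be the variety of all rational loops of type at most $\la_a$ at each $a$, of type at most $-w_0\la_a$ at each $-\bar a$, and regular elsewhere. Taking cosets at these points embeds $\ov\Wc$ into $X\times X'$, where $X'=\prod_a\ov\Gr{}^{-w_0\la_a}$. The image is the open set where the corresponding modification of the trivial $G$-bundle on $\mathbb P^1$ is trivial. By~\eqref{dressing}, a Hamiltonian field moves the cosets as the polynomial $-A$ does. Polynomials have arbitrary jets at finitely many points, so these fields are tangent to the products of Schubert cells and span their tangent spaces; compare~\cite{Sha16, EP19}.

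The involution defining unitary loops identifies $X'$ with the complex conjugate of $X$. Its fixed locus in $X\times X'$ is the diagonal copy of $X$. We claim that this copy lies in $\ov\Wc$. For a single point $a$, use $\beta_a$ as a coordinate. The claim becomes the identification of the affine Grassmannian with based polynomial loops in $K$~\cite[Chapter 8]{PS86}. For several points, choose a unitary loop with the required coset at the first point, divide by it, and continue. This proves (1), and (2) follows by passing to real points.

Under (1), multiplication becomes the product of the convolution maps at the points $a$. Each of them is onto and is an isomorphism over the open cell $\Gr^{\la_a+\la'_a}$. It is an isomorphism everywhere if $\la_a$ or $\la_a'$ vanishes. Since multiplication is Poisson, we get (3).
\end{proof}

\subsection{Moment map and volume}

On a leaf of dimension $2n$ with symplectic form $\om$ we use the Liouville measure $\vol=|\om^n|/((2\pi)^nn!)$. The substitution $z\mapsto(z-\I\Im a)/t$, where $t=-2\Re a$, identifies $\ov\Sc_{\la[-1/2]}$ with $\ov\Sc_{\la[a]}$ and multiplies $\om$ and $\mu$ by $t$. So we may take $D=\la[-1/2]$.

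Let $\wt X\to X=\ov\Gr{}^\la$ be a Bott--Samelson resolution, and $n=\dim_\C X$. The maximal torus has finitely many fixed points $p$ on $\wt X$. Let $w_{p,1},\dots,w_{p,n}$ be the tangent weights at $p$, and let $z^{\nu_p}$ be the image of $p$ in $X$.

\begin{prop}
\label{prop-DH}
Let $D=\la[-1/2]$.
\begin{enumerate}
\item The set $\mu(\ov\Sc_D)$ contains the adjoint orbit $K\la$ and lies in its convex hull.
\item The volume of $\Sc_D$ is finite, and for generic $x\in\h_\R$
\begin{equation}
\label{DH}
\int_{\Sc_D}e^{(\mu,x)}\,d\!\vol=\pm\sum_p\frac{e^{(\nu_p,x)}}{w_{p,1}(x)\cdots w_{p,n}(x)},
\end{equation}
with a sign that does not depend on $x$.
\end{enumerate}
\end{prop}

\begin{proof}
The torus fixed points of $\ov\Sc_D$ are the loops $\beta_{-1/2}^\nu$, where $\nu$ is conjugate to a dominant coweight at most $\la$. At such a point $\mu=\nu$. For regular $x\in\h_\R$, the Hamiltonian field of $(\mu,x)$ vanishes where this function attains its maximum on $\ov\Sc_D$, so the maximum is attained at a fixed point. Together with $K$-equivariance this gives (1).

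Schubert varieties are normal and have rational singularities~\cite[Theorem 8.2.2]{Kum02}, so the same holds for $\ov\Wc$. The open leaf of $\ov\Wc$ has complement of codimension at least two. By~\cite[Corollary 1.8]{KS21}, its holomorphic symplectic form extends to any resolution of $\ov\Wc$. Take the preimage of $\ov\Wc$ in the product of $\wt X$ with its complex conjugate, and restrict the form to the diagonal. We see that $\om$ extends to a smooth closed form on the compact manifold $\wt X$. By continuity $\mu$ is still a moment map for it. Formula~\eqref{DH} is now the Berline--Vergne localization formula.
\end{proof}

By Proposition~\ref{prop-leaves}(3), every leaf $\Sc_D$ has finite volume. We denote its normalized Liouville measure by $P_D$. Multiplication sends $P_D\times P_{D'}$ to $P_{D+D'}$.

\section{Unitary modules}

We now construct the modules that correspond to the leaves, and locate the poles of their $R$-matrices.

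\subsection{Kirillov--Reshetikhin modules}

Put $c_0=-rh^\vee/4$, where $h^\vee$ is the dual Coxeter number. Let $W^{(i)}_m$ be the simple module with highest weight
$$
\xi_i(u+c_0)=\frac{u+md_i/2}{u-md_i/2},\qquad \xi_j(u)=1\quad\text{for }j\ne i.
$$
By~\eqref{J}, this choice of $c_0$ makes $J(\h)$ annihilate the highest vector. We call $[-md_i/2,md_i/2]$ the \emph{string} of $W_m^{(i)}$, and drop the index $i$ when it is fixed.

The following facts were proved for quantum loop algebras. They are statements about $q$-characters of simple modules, so they hold for $\Y$ by~\cite{GTL16}.
\begin{enumerate}
\item[(K1)] For real $s$ with $|s|<d_i/2$, the module $W_m(s)\otimes W_m(-s)$ is simple. Indeed, by~\cite[Lemma 4.4]{Her06} its $q$-character has only one dominant monomial; see also~\cite{Cha02}.
\item[(K2)] The module $W_m(d_i/2)\otimes W_m(-d_i/2)$ has two composition factors. One is $W_{m+1}\otimes W_{m-1}$. For $m=1$ the other is $\bigotimes_{j\ne i}W^{(j)}_{-a_{ji}}$, where $a_{ji}=(\al_j,\al_i)/d_j$~\cite[Theorems 3.4 and 6.1]{Her06}.
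\item[(K3)] If $md_i=\ell r$ with $\ell\in\Z$, then $W_m$ has the same character as $H^0(\ov\Gr{}^{\om_i^\vee},\Lc^\ell)$. Here $\Lc$ is the level one line bundle, whose fibre at $z^\nu$ has weight $r\nu$~\cite{FL07, Nao17}.
\item[(K4)] The coefficients of $e^{-m\om_i}\operatorname{ch}W_m$ are nondecreasing in $m$~\cite[Section 4.2]{HJ12}.
\end{enumerate}

\subsection{Positivity}

The next proof follows Tadi\'c's construction of Speh representations as ends of complementary series~\cite{Tad86}.

\begin{prop}
\label{prop-unitary}
The modules $W^{(i)}_m$ are unitary. So are the modules $W^{(i)}_m(s)\otimes W^{(i)}_m(-s)$ for real $s$ with $|s|<d_i/2$.
\end{prop}

\begin{proof}
Let $U^\dagger$ denote the Hermitian dual of a module $U$. It has the same character as $U$, and
$$
(U\otimes U')^\dagger=U^\dagger\otimes U'^\dagger,\qquad U(a)^\dagger=U^\dagger(-\bar a).
$$
A simple module with $U^\dagger\simeq U$ has an invariant Hermitian form, which is nondegenerate and unique up to a real factor.

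Suppose that $W_m$ is unitary, and put $U_s=W_m(s)\otimes W_m(-s)$. For $|s|<d_i/2$ we have $U_s^\dagger=U_{-s}\simeq U_s$ by (K1). The invariant form, normalized on the highest vector, is continuous in $s$ and positive at $s=0$. Hence all these $U_s$ are unitary.

Let $s\to d_i/2$. For each $y\in\Y$ the trace of $y^*y$ on $U_s$ is a polynomial in $s$, so the matrix of $y$ in an orthonormal basis stays bounded. Along a subsequence, the modules converge to a unitary module with the same traces as $U_{d_i/2}$. Therefore both composition factors in (K2) are unitary.

If a simple tensor product is unitary and each factor is isomorphic to its Hermitian dual, then the product of the invariant forms is definite, so each factor is unitary. Consider $W_{m+1}\otimes W_{m-1}$, assuming that $W_{m-1}$ is unitary. Comparing highest weights gives $W_{m+1}^\dagger\simeq W_{m+1}$, so $W_{m+1}$ is unitary. In the product $\bigotimes_jW^{(j)}_{-a_{ji}}$ the factors belong to different nodes. Each of them is thus isomorphic to its Hermitian dual, and so is unitary.

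We have shown that unitarity of $W_1^{(i)}$ implies that of all $W_m^{(i)}$, and that of $W_1^{(j)}$ whenever $a_{ji}=-1$. It remains to find one unitary fundamental module at a short node, where all nodes count as short in types $A$, $D$, $E$. If $\g\ne E_8$, some such module is irreducible over $\g$ and has $J=0$~\cite[Theorem 7]{Dri85}. It is clearly unitary.

For $\g=E_8$ we use the fundamental module $\g\oplus\C$~\cite[Theorem 8]{Dri85}. Equivariance and our normalization give, after rescaling the generator $1$ of $\C$,
$$
J(x)1=x,\qquad J(x)x'=b\,(x,x')\cdot1
$$
for a constant $b$. If $b<0$, then the form equal to $(x^\dagger,x')$ on $\g$ and to $-1/b$ on $1$ is positive and invariant. By~\eqref{J} the operators $J(h)-v(h)$, $h\in\h$, commute. Since $J(h)$ exchanges the two summands and $v(h)$ preserves them, we get $[J(h),J(h')]=-[v(h),v(h')]$. On $\h\subset\g$ one has $v(h)h'=\frac12\sum_{\al>0}(\al,h)(\al,h')\al$. Take $h=e_p$ and $h'=e_q$ in an orthonormal basis of $\h_\R$, apply both commutators to $e_q$, pair with $e_p$, and sum over $p,q$. The result is
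$$
56\,b=-|2\rho|^2+\frac14\sum_{\al,\al'>0}(\al,\al')^3.
$$
Here $|2\rho|^2=2480$, and the sum equals $|2\rho|^2+6\cdot120$, because $(\al,\al')^3=(\al,\al')$ for distinct positive roots. Hence $b=-30$.
\end{proof}

From now on $V$ denotes one of the modules $W_1^{(j)}$. By Lemma~\ref{lem-star}, the involution $*$ preserves $\A$, and on symbols it restricts to complex conjugation of functions on unitary loops.

\begin{defn}
Write a divisor as $D=\sum_j\om^\vee_{i_j}[a_j]$, with repetitions allowed, and put $t_j=-2\Re a_j$. We call $D$ \emph{integral} if all $m_j=t_j/d_{i_j}$ are integers. In this case we set
$$
V_D=\bigotimes_jW^{(i_j)}_{m_j}(\I\Im a_j).
$$
\end{defn}

\begin{prop}
\label{prop-simple}
The module $V_D$ is unitary and simple. Its highest weight is $\xi_i(u+c_0)=\al_i(g_D(u))$. In particular, it does not depend on the order of the factors, and it determines $D$.
\end{prop}

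\begin{proof}
Only simplicity needs an argument. Since $U=V_D$ is unitary, it suffices to show that every $\phi\in\End_\Y(U)$ is a scalar. The series $\Rc(u)$ acts on $U\otimes U$ as a scalar multiple of a product $R(u)$ of $R$-matrices of the factors. Hence $R(u)$ commutes with $\phi\otimes1$. By Lemma~\ref{lem-star}, each matrix in the product is regular at $u=0$.

The corresponding operators $\check R$ satisfy the Coxeter relations, so they attach an intertwiner to every permutation of the factors. By (K1) with $s=0$, exchanging two adjacent equal factors gives the identity. By conjugation, the same is true for any two equal factors. The exchange of the two copies of $U$ is a product of such transpositions, so $R(0)$ is the flip. Thus $\phi\otimes1=1\otimes\phi$.
\end{proof}

\subsection{Poles of $R$-matrices}

\begin{prop}
\label{prop-poles}
There is a constant $C$, depending only on $\g$, such that $R_{V,W_m}(u)$ has at most $C$ poles counted with order, and each of them lies within distance $C$ of an end of the string of $W_m$.
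\end{prop}

\begin{proof}
We first show that there are no poles in the strip $|\Re u|<d_i/2$. Let $0\le s<d_i/2$. By Proposition~\ref{prop-unitary} and Lemma~\ref{lem-star}, the product
$$
\bigl(1\otimes\check R_{V,W_m}(u+s)\bigr)\bigl(\check R_{V,W_m}(u-s)\otimes1\bigr)
$$
is regular at every $u_0\in\I\R$. Let $B$ and $A$ be the leading Laurent coefficients of $\check R_{V,W_m}(u+s)$ and $\check R_{V,W_m}(u-s)$ at $u_0$. They are nonzero intertwiners. Neither matrix vanishes at $u_0$, because both preserve highest vectors. So if one of them has a pole, then $(1\otimes B)(A\otimes1)=0$. But the set of $v\in V$ with $B(v\otimes W_m)=0$ is a proper submodule, hence zero. This would force $A=0$, a contradiction.

Now cut the string into pieces whose lengths are multiples of $d_i$. The module $W_m$ is the subquotient containing the highest vector in the tensor product of the corresponding shifted modules. So $R_{V,W_m}$ is induced by the product of their $R$-matrices. Choose $C_1$ such that all poles of $R_{V,W_1}$ lie in the disc $|u|\le C_1$. Cutting into pieces of length $d_i$, we see that all poles of $R_{V,W_m}$ are within $C_1$ of the string.

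Suppose that $\Re u_0$ lies on the string, at distance more than $C_1+d_i$ from both ends. Cut off a piece which contains the nearer end and has its centre within $d_i/4$ of $\Re u_0$. By the first step, this piece gives no pole at $u_0$. The remaining piece is at distance more than $C_1$ from $u_0$, so it gives no pole either. Hence all poles are at bounded distance from the ends. Only a bounded number of the pieces of length $d_i$ can contribute to them.
\end{proof}

\section{Classical limit}

In this section we prove the main theorem and apply it to $R$-matrices and transfer matrices.

\subsection{The main theorem}

For $D=\sum_j\om^\vee_{i_j}[a_j]$ put $\|D\|=\sum_jt_j+\max_j|a_j|$. Let $D_k$ denote the divisor obtained by multiplying all points $a_j$ by $k$.

\begin{theorem}
\label{th-main}
Let $y$ be an observable with symbol $f$, and fix $M>0$. As $k\to\infty$,
\begin{equation}
\label{main}
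\|y\|_{V_D}=\max_{\ov\Sc_{D_{1/k}}}|f|+o(1),
\qquad
\frac{\tr_{V_D}y}{\dim V_D}=\int f\,dP_{D_{1/k}}+o(1),
\end{equation}
uniformly over all integral divisors with $\|D\|\le Mk$. Moreover, $\dim V_D/\vol\Sc_D\to1$ if the number of summands of $D$ is bounded and $\min_jt_j\to\infty$.
\end{theorem}

The formulas in the introduction are the case $y\in k^{-n}F_n\Y$ and $k=\|D\|$. We first treat a single Kirillov--Reshetikhin module.

Limits will be taken along a free ultrafilter. Bounded sequences of operators, modulo those whose norms tend to zero, form a $C^*$-algebra. A family of sequences that commute in this algebra and is closed under adjoints has a joint spectrum, which we call its \emph{limit spectrum}. The limit of the norm of a polynomial in the family is the maximum modulus of the polynomial on the limit spectrum. Any sequence of states, for instance the normalized traces, defines a probability measure on it.

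Every point of the limit spectrum has a sequence of approximate joint eigenvectors. Such vectors can be tensored. So for families acting on different tensor factors, the limit spectrum is the product of the limit spectra, and the measure defined by traces is the product measure.

\subsection{One module}

\begin{prop}
\label{prop-one}
Fix $i$. Put $k=md_i$ and $\Sc=\Sc_{\om_i^\vee[-1/2]}$, and let $\dim\Sc=2n$. As $m\to\infty$, the norm and the normalized trace on $W_m$ of an observable with symbol $f$ converge to $\max_{\ov\Sc}|f|$ and to the Liouville average of $f$ over $\Sc$. Moreover, $k^{-n}\dim W_m\to\vol\Sc$.
\end{prop}

\begin{proof}
\emph{Step 1: the limit spectrum consists of rational loops.}
Let $\La$ be the highest weight of $V$, and put $\beta=\beta_{-1/2}$. On $W_m$ we have $T^V(kz)=\varphi_{V,W_m}(kz)R_{V,W_m}(kz)$. Cutting the string into pieces of length $d_i$ with centres $s_1,\dots,s_m$ gives
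$$
\varphi_{V,W_m}(u)=\prod_{j=1}^m\varphi_{V,W_1}(u-s_j),
\qquad
\log\varphi_{V,W_1}(u)=\frac{(\La,\om_i)}{u}+O(u^{-2}).
$$
The coefficients of $\log\varphi_{V,W_m}(kz)$ are therefore Riemann sums, up to errors $O(1/k)$. Hence
$$
\varphi_{V,W_m}(kz)\to\beta^{(\La,\om_i^\vee)}
$$
coefficientwise in $z^{-1}$.

By Proposition~\ref{prop-poles}, there are an integer $N$ and monic polynomials $q_k(z)\to(z^2-\frac14)^N$ such that $q_k(z)R_{V,W_m}(kz)$ is a polynomial of degree $2N$. By Lemma~\ref{lem-star} its norm is $|q_k(z)|$ on $\I\R$, so its coefficients are bounded in $m$. It follows that every observable is bounded on the modules $W_m$.

Fix a free ultrafilter on the set of values of $m$. Since $\A/k^{-1}\A=\Oc$, the observables commute in the limit, and their limit spectrum is a compact set $Z\subset\G$ of unitary loops. Let $P$ be the measure on $Z$ defined by traces. It suffices to prove that $Z\subset\ov\Sc$ and that $P$ is the normalized Liouville measure of $\Sc$. Indeed, this measure has full support in $\ov\Sc$, and the ultrafilter is arbitrary.

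Let $E$ be the set of unitary loops $g$ such that
\begin{equation}
\label{poly}
(z^2-\tfrac14)^N\beta^{-(\La,\om_i^\vee)}\pi_V(g)\quad\text{is a polynomial in $z$ for every $V$.}
\end{equation}
We have shown that $Z\subset E$. The map $G\to PGL(V)$ is a closed embedding, so each $g\in E$ is a rational loop, singular only at $\pm1/2$. Let $\la$ be its type at $-1/2$. The monodromy of $\pi_V(g)$ around this point is $e^{2\pi\I(\La,\la)}$. Comparing with~\eqref{poly} for all $V$, we find that $\la-\om_i^\vee$ lies in the coroot lattice.

Condition~\eqref{poly} depends only on $\la$ and bounds it. So $E$ is compact and is a finite union of leaves. Finitely many coefficients of the matrices $\pi_V(g)$ embed $E$ into a real vector space, and by~\eqref{poly} every element of $\Oc$ restricts to a polynomial in these coordinates. In particular, each $\eta_f$ extends to a polynomial vector field. It is tangent to every leaf in $E$, so its flow preserves every leaf.

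\smallskip
\emph{Step 2: $Z\subset\ov\Sc$.}
Let $y,y'$ be self-adjoint observables with real symbols $f,h$. If $v$ is an eigenvector of $y'$, then $\langle v,[y,y']v\rangle=0$. Choosing an eigenvalue of maximal modulus gives $\|y'+\I sk[y,y']\|\ge\|y'\|$ for all real $s$. In the limit,
$$
\max_Z|h+s\,\eta_fh|\ge\max_Z|h|.
$$
If $h$ is positive on $Z$ and has a unique maximum point $p\in Z$, this forces $\eta_fh(p)=0$. Take for $h$ a large constant minus the squared distance to the centre of a ball that touches $Z$ only at $p$. We see that $\eta_f$ is orthogonal to all exterior normals of $Z$. By Bony's theorem~\cite{Bon69}, a closed set with this property is invariant under the flow. Hence $Z$ is a union of leaves.

If $\Sc_{\la[-1/2]}\subset Z$, then $Z$ contains the loop $\beta^\la$, at which $\mu=\la$. For $x\in\h_\R$, the eigenvalues of $x/k$ on $W_m$ are values of $x$ at points of the convex hull of the Weyl orbit of $m\om_i/k=\om_i^\vee$. So $\la$ lies in this hull. Since $\la-\om_i^\vee$ is in the coroot lattice, we get $\la\le\om_i^\vee$.

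\smallskip
\emph{Step 3: $P$ is the Liouville measure.}
Commutators have zero trace, so $\int\eta_fh\,dP=0$ for all polynomials $h$, and by approximation for all $h$ of class $C^1$. Thus $P$ is invariant under the flows of all $\eta_f$. On each leaf these fields span the tangent spaces and preserve the Liouville measure. So the restriction of $P$ to each leaf is a constant multiple of its Liouville measure. We must exclude the smaller leaves.

Suppose first that $r$ divides $k$. Use the notation of Proposition~\ref{prop-DH} with $\la=\om_i^\vee$. The line bundle $\Lc^{k/r}$ has no higher cohomology on $\wt X$, and has the same sections there as on $X$~\cite[Theorem 8.2.2]{Kum02}. By (K3) and the Atiyah--Bott formula,
$$
\tr_{W_m}e^{x/k}=\sum_p\frac{e^{(\nu_p,x)}}{\prod_j(1-e^{-w_{p,j}(x)/k})}.
$$
Comparing with~\eqref{DH}, and using positivity to fix the sign, we obtain
$$
k^{-n}\tr_{W_m}e^{x/k}\to\int_\Sc e^{(\mu,x)}\,d\!\vol
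$$
for generic $x\in\h_\R$. By (K4) the same holds without the divisibility assumption. Both sides are Laplace transforms of positive measures supported in a fixed compact set, so these measures converge weakly. This gives $k^{-n}\dim W_m\to\vol\Sc$. It also shows that $P$ and the normalized Liouville measure of $\Sc$ have the same image under the $\h_\R$-component of $\mu$.

A small neighbourhood of $\om_i^\vee\in\h_\R$ has positive measure for this image. By Proposition~\ref{prop-DH}(1) it misses the images of all the smaller leaves. Therefore $P$ agrees with the normalized Liouville measure on $\Sc$. Both have total mass one, so they are equal.
\end{proof}

\subsection{Arbitrary divisors}

The idea is to apply Proposition~\ref{prop-one} to the long strings, and to collect the short ones into blocks that act through their total spin.

\begin{proof}[Proof of Theorem~\ref{th-main}]
The last statement follows from Proposition~\ref{prop-one}, because dimensions and volumes are multiplicative in the summands of $D$.

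To prove~\eqref{main} we may rescale $k$ and take $M=1$. Consider any sequence of pairs $(k,D)$ with $k\to\infty$ and $\|D\|\le k$, and fix a free ultrafilter on it. We will show that the error terms in~\eqref{main} have limit zero. Let $\Sc_j$ be the leaf of $\om^\vee_{i_j}[a_j/k]$. By Proposition~\ref{prop-leaves}(3), the classical terms can be computed on $\prod_j\ov\Sc_j$ with the product measure, multiplying the loops $g_j\in\ov\Sc_j$ in any order. By Proposition~\ref{prop-simple} we may also reorder the factors of $V_D$.

Fix $0<\de<\eps<1$. Call a summand \emph{long} if $t_j>\de k$, and \emph{short} otherwise. There are at most $1/\de$ long summands. Divide the short ones into $O(1/\eps)$ blocks $B$ such that
$$
\sum_{j\in B}t_j\le2\eps k,\qquad |\Im a_j/k-c_B|\le\eps\quad\text{for }j\in B,
$$
where $c_B\in\eps\Z$. Along the ultrafilter, the number of long summands, their nodes, the number of blocks and the numbers $c_B$ are constant.

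By Proposition~\ref{prop-one}, the coefficient of $u^{-l}$ in $T^V(u)$ has norm at most $C_l(md_i)^l$ on $W^{(i)}_m$, for all $m\ge1$. So on a factor $j\in B$ we have, coefficientwise in $z^{-1}$,
$$
T^V(kz)=1+\frac{\pi_V(\mathbf S_j)}{z-\I c_B}+O(\eps t_j/k).
$$
Here $\mathbf S_j$ is $\Omega/k$, viewed as a $\g$-valued operator on the $j$-th factor. Since $\sum_jt_j\le k$, the coefficients of all partial products of the matrices $T^V(kz)$ are uniformly bounded. Multiplying out, we get on $V_D$
\begin{equation}
\label{blocks}
T^V(kz)=T^V_{\rm long}(kz)\prod_B\Bigl(1+\frac{\pi_V(\mathbf S_B)}{z-\I c_B}\Bigr)+O(\eps),
\qquad \mathbf S_B=\sum_{j\in B}\mathbf S_j,
\end{equation}
where $T^V_{\rm long}$ is the product over the long summands. The constants do not depend on $k$ or $\de$. The same estimates hold on the leaves $\ov\Sc_j$. They give~\eqref{blocks} for $\pi_V(\prod_jg_j)$, with the product $g_{\rm long}$ of the long loops in place of $T_{\rm long}$, and with $\mu_B=\sum_{j\in B}\mu(g_j)$ in place of $\mathbf S_B$.

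Write $y$ as a polynomial in $k^{-1}$ and the coefficients of the $T^V(kz)$, and substitute~\eqref{blocks}. We obtain a polynomial $F$ such that
$$
y=F(T_{\rm long},\mathbf S_B)+O(\eps)+o(1),\qquad f=F(g_{\rm long},\mu_B)+O(\eps).
$$
The operators in the first formula commute in the limit. On the bounded region in question, $F$ is Lipschitz in the block variables with a constant $L(\eps)$ independent of $\de$.

For a long summand, $T^V(kz)$ is obtained from the matrix in Proposition~\ref{prop-one} by an affine change of $z$ with convergent coefficients. The same change produces $\ov\Sc_j$. So for the long summands the limit spectrum and the measure defined by traces agree with the limits of their classical counterparts. Different summands and blocks act on different tensor factors. It therefore remains to compare $\mathbf S_B$ with $\mu_B$ for a single block.

Let $O_j$ be the adjoint $K$-orbit of $t_j\om^\vee_{i_j}/k$, and put $\Sigma=\sum_{j\in B}\conv O_j$. By the Shapley--Folkman lemma, $\sum_{j\in B}O_j$ is $O(\de)$-dense in $\Sigma$. By Proposition~\ref{prop-DH}(1), the range of $\mu_B$ lies between these two sets.

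The expectation of $\mathbf S_j$ in any state lies in $\conv O_j$, so the limit spectrum of $\mathbf S_B$ lies in the limit of $\Sigma$. Conversely, every point of $\sum_jO_j$ is the expectation of $\mathbf S_B$ in a product of $K$-translates of highest vectors. In such a state the variance of $\mathbf S_B$ is
$$
O\Bigl(\sum_{j\in B}t_j^2/k^2\Bigr)=O(\de).
$$
Hence the limit spectrum of $\mathbf S_B$ is within Hausdorff distance $O(\sqrt\de)$ of the limit of the range of $\mu_B$. Likewise, $\mathbf S_B$ under the normalized trace and $\mu_B$ under the product Liouville measure both have mean zero, by $K$-invariance, and variance $O(\de)$.

Thus the limits of both error terms in~\eqref{main} are $O(\eps)+L(\eps)\,O(\sqrt\de)$. Let $\de\to0$, and then $\eps\to0$.
\end{proof}

\subsection{Refactorization and transfer matrices}

Let $D$ and $D'$ be integral divisors with disjoint supports. By Proposition~\ref{prop-leaves}(3), the equation $g'g=\wt g\,\wt g'$ defines a homeomorphism
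$$
\sigma\colon\ov\Sc_D\times\ov\Sc_{D'}\to\ov\Sc_{D'}\times\ov\Sc_D,\qquad(g,g')\mapsto(\wt g',\wt g),
$$
which is symplectic on the open leaves. It is the compact form, for arbitrary $G$, of the transition maps between the factorization charts of~\cite{Sha16}. For positive integers $k$, let
$$
\check R_k\colon V_{D_k}\otimes V_{D'_k}\to V_{D'_k}\otimes V_{D_k}
$$
be the normalized $R$-matrix at $u=0$. It is a unitary intertwiner by Lemma~\ref{lem-star}.

\begin{theorem}
\label{th-R}
Let $y,y'\in\A\otimes\A$ have symbols $f,f'\in\Oc\otimes\Oc$. Then
$$
\lim_{k\to\infty}\bigl\|\check R_k^{-1}\,y\,\check R_k-y'\bigr\|=\max_{\ov\Sc_D\times\ov\Sc_{D'}}|f\circ\sigma-f'|.
$$
\end{theorem}

In other words, conjugation by the $R$-matrix converges in operator norm to the pullback by $\sigma$.

\begin{proof}
By Theorem~\ref{th-main} and the remark on tensor factors, the norm of an element of $\A\otimes\A$ converges to the maximum modulus of its symbol on the product of leaf closures, in either order. Multiplication is injective on this product. So by the Stone--Weierstrass theorem, for any $\eps>0$ there is $h\in\Oc$ with $|f(\wt g',\wt g)-h(\wt g\,\wt g')|<\eps$ everywhere.

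Let $y''$ be an observable with symbol $h$. Then $\|y-\Delta y''\|<\eps$ on $V_{D_k'}\otimes V_{D_k}$ for large $k$. The operator $\check R_k$ is unitary and intertwines the two actions of $\Delta y''$. Hence the norm in the theorem differs by at most $\eps$ from $\|\Delta y''-y'\|$ on $V_{D_k}\otimes V_{D'_k}$. The latter converges to $\max|h(g'g)-f'(g,g')|$, and $h(g'g)$ differs from $f\circ\sigma$ by less than $\eps$.
\end{proof}

Finally, fix an element $\kappa$ of the simply connected cover of $K$. The transfer matrices $\tr_V(\kappa T^V(kz))$ are the integrals of the quantum spin chain with twist $\kappa$. Their symbols $\tr_V(\kappa g(z))$ are the classical spectral invariants.

\begin{cor}
\label{cor-Weyl}
Let $y_1,\dots,y_l$ be coefficients of transfer matrices, and let $F\colon\G\to\C^l$ be given by their symbols. They act on $V_D$ as commuting normal operators. As $k\to\infty$, the following holds uniformly over integral $D$ with $\|D\|\le Mk$.
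\begin{enumerate}
\item The Hausdorff distance between their joint spectrum and $F(\ov\Sc_{D_{1/k}})$ tends to zero.
\item For every continuous function $\psi$ on $\C^l$, the mean of $\psi$ over the joint spectrum, counted with multiplicities, equals $\int\psi\circ F\,dP_{D_{1/k}}+o(1)$.
\end{enumerate}
The same is true for any single self-adjoint observable.
\end{cor}

\begin{proof}
By the Yang--Baxter equation, the transfer matrices of all finite-dimensional auxiliary modules commute. If $S$ is the antipode, then $(S\otimes1)\Rc=\Rc^{-1}$. Together with Lemma~\ref{lem-star} this gives
$$
\tr_V\bigl(\kappa T^V(u)\bigr)^*=\tr_V\bigl(\kappa^{-1}T^V(-u)^{-1}\bigr)=\tr_{V^*}\bigl(\kappa T^{V^*}(-u)\bigr),
$$
where $*$ is applied to the coefficients. So the $y_j$ and their adjoints commute. All spectra and all images of leaves under consideration lie in a fixed ball. Apply Theorem~\ref{th-main} to polynomials in the $y_j$ and $y_j^*$ that approximate continuous functions on this ball. The trace formula gives (2). The norm formula, applied to finitely many bump functions, gives (1).
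\end{proof}

\section{Discussion}

When the modules $W^{(i)}_m$ are irreducible over $\g$, for instance in type $A$, the leaf in Proposition~\ref{prop-one} is a coadjoint orbit. That proposition then reduces to the classical limit theorems of~\cite{Lie73, Sim80, BMS94}. Its new content lies in the remaining cases, where the classical spin has variable length and the closure of the phase space is singular. Our treatment of short strings is a mean field argument in the spirit of~\cite{RW89}. It makes Theorem~\ref{th-main} apply to a chain of $k$ fundamental modules, for which the dimension of the leaf grows linearly in $k$.

Several ingredients come from earlier work. Proposition~\ref{prop-leaves} combines the description of complex leaves in~\cite{Sha16, EP19, KWWY14} with the factorization theorem of~\cite{PS86}. The equality of Kirillov--Reshetikhin and Demazure characters~\cite{FL07, Nao17} is an input. We use it only for the dimensions and to show that the singular strata carry no mass. Unitary structures on Kirillov--Reshetikhin modules of type $A$ appear in~\cite{IMR21}, and polarizations for quantum affine algebras in~\cite{Kas02}. We included Proposition~\ref{prop-unitary} because we do not know a published reference for Yangians of all types. The nonvanishing argument in Proposition~\ref{prop-poles} is that of~\cite{KKKO15}. A correspondence between leaves and irreducible $*$-representations for compact quantum groups is due to Soibelman~\cite{Soi90}.

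Let us compare the results with the questions of~\cite{Sha16}. Proposition~\ref{prop-simple} and Theorem~\ref{th-main} give a correspondence between compact leaves and irreducible modules in every type. The zeros of the Smith normal form become the ends of the Kirillov--Reshetikhin strings, and the diagonal point $g_D$ of the leaf becomes the highest weight. Theorem~\ref{th-R} identifies the intertwiners that quantize refactorization. We work with the compact real form and finite-dimensional modules, so we do not construct intertwiners for the infinite-dimensional modules of~\cite{GKLO05}.

Some questions remain open. Our proof gives no rate of convergence in~\eqref{main}, and one would like to know how the rate depends on the singularities of $\ov\Sc_D$. A Borel--Weil construction of the Yangian action on sections of a line bundle over $\ov\Sc_D$ would be a natural way to find it. It would also be useful to describe intrinsically the infinite-dimensional limits of the leaves that arise from long chains, presumably as sets of $G$-valued contractive analytic functions. Finally, most simple modules are not of the form $V_D$, and their classical limits should involve other Lagrangian cycles in the complex leaves.

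\begin{thebibliography}{KWWY14}

\bibitem[Bon69]{Bon69} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier \textbf{19} (1969).

\bibitem[BMS94]{BMS94} M. Bordemann, E. Meinrenken, M. Schlichenmaier, \emph{Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits}, Comm. Math. Phys. \textbf{165} (1994).

\bibitem[Cha02]{Cha02} V. Chari, \emph{Braid group actions and tensor products}, Int. Math. Res. Not. (2002).

\bibitem[Dri85]{Dri85} V. Drinfeld, \emph{Hopf algebras and the quantum Yang--Baxter equation}, Soviet Math. Dokl. \textbf{32} (1985).

\bibitem[EP19]{EP19} C. Elliott, V. Pestun, \emph{Multiplicative Hitchin systems and supersymmetric gauge theory}, Selecta Math. \textbf{25} (2019).

\bibitem[FL07]{FL07} G. Fourier, P. Littelmann, \emph{Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions}, Adv. Math. \textbf{211} (2007).

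\bibitem[GKLO05]{GKLO05} A. Gerasimov, S. Kharchev, D. Lebedev, S. Oblezin, \emph{On a class of representations of the Yangian and moduli space of monopoles}, Comm. Math. Phys. \textbf{260} (2005).

\bibitem[GRW19]{GRW19} N. Guay, V. Regelskis, C. Wendlandt, \emph{Equivalences between three presentations of orthogonal and symplectic Yangians}, Lett. Math. Phys. \textbf{109} (2019).

\bibitem[GTL16]{GTL16} S. Gautam, V. Toledano Laredo, \emph{Yangians, quantum loop algebras, and abelian difference equations}, J. Amer. Math. Soc. \textbf{29} (2016).

\bibitem[GTW21]{GTW21} S. Gautam, V. Toledano Laredo, C. Wendlandt, \emph{The meromorphic $R$-matrix of the Yangian}, Progr. Math. \textbf{340} (2021), arXiv:1907.03525.

\bibitem[Her06]{Her06} D. Hernandez, \emph{The Kirillov--Reshetikhin conjecture and solutions of $T$-systems}, J. Reine Angew. Math. \textbf{596} (2006).

\bibitem[HJ12]{HJ12} D. Hernandez, M. Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. \textbf{148} (2012).

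\bibitem[IMR21]{IMR21} A. Ilin, I. Mashanova-Golikova, L. Rybnikov, \emph{Spectra of Bethe subalgebras of $Y(\mathfrak{gl}_n)$ in tame representations}, arXiv:2109.03170.

\bibitem[IR19]{IR19} A. Ilin, L. Rybnikov, \emph{Bethe subalgebras in Yangians and the wonderful compactification}, Comm. Math. Phys. \textbf{372} (2019).

\bibitem[Kas02]{Kas02} M. Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. \textbf{112} (2002).

\bibitem[KKKO15]{KKKO15} S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015).

\bibitem[KS21]{KS21} S. Kebekus, C. Schnell, \emph{Extending holomorphic forms from the regular locus of a complex space to a resolution of singularities}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[Kum02]{Kum02} S. Kumar, \emph{Kac--Moody groups, their flag varieties and representation theory}, Birkh\"auser, 2002.

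\bibitem[KWWY14]{KWWY14} J. Kamnitzer, B. Webster, A. Weekes, O. Yacobi, \emph{Yangians and quantizations of slices in the affine Grassmannian}, Algebra Number Theory \textbf{8} (2014).

\bibitem[Lie73]{Lie73} E. Lieb, \emph{The classical limit of quantum spin systems}, Comm. Math. Phys. \textbf{31} (1973).

\bibitem[Nao17]{Nao17} K. Naoi, \emph{Tensor products of Kirillov--Reshetikhin modules and fusion products}, Int. Math. Res. Not. (2017).

\bibitem[PS86]{PS86} A. Pressley, G. Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem[RW89]{RW89} G. Raggio, R. Werner, \emph{Quantum statistical mechanics of general mean field systems}, Helv. Phys. Acta \textbf{62} (1989).

\bibitem[Sha16]{Sha16} A. Shapiro, \emph{Poisson geometry of monic matrix polynomials}, Int. Math. Res. Not. (2016).

\bibitem[Sim80]{Sim80} B. Simon, \emph{The classical limit of quantum partition functions}, Comm. Math. Phys. \textbf{71} (1980).

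\bibitem[Soi90]{Soi90} Ya. Soibelman, \emph{Algebra of functions on a compact quantum group and its representations}, Algebra i Analiz \textbf{2} (1990).

\bibitem[Tad86]{Tad86} M. Tadi\'c, \emph{Classification of unitary representations in irreducible representations of general linear group (non-Archimedean case)}, Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).

\bibitem[Wen18]{Wen18} C. Wendlandt, \emph{The $R$-matrix presentation for the Yangian of a simple Lie algebra}, Comm. Math. Phys. \textbf{363} (2018).

\end{thebibliography}

\end{document}
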